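# Non-Gaussian Component Analysis without a Gaussian Complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Gaussian component analysis finds low-dimensional structure by assuming that the rest of the data is exactly Gaussian. We study what can be computed without this assumption. Fix any standardized law $A$, for instance two point masses. Under the Gap Exponential Time Hypothesis, no polynomial-time algorithm distinguishes a distribution on $\mathbb R^d$ having a projection close to $A$ from one whose projections of dimension $d^{o(1)}$ are all nearly Gaussian in relative entropy. Worst-case projection pursuit is therefore intractable for every kind of deviation from normality.

We also give a semidefinite procedure which recovers a non-Gaussian subspace of unknown dimension whenever the remaining data have small relative entropy *per dimension*. Up to the value of the constant, this condition separates the tractable case from the hard one.

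*Mathematical Subject Classification:* 62H25, 68Q17, 60F05, 90C22

## 1 Introduction

High-dimensional data are usually examined through a few linear projections. Most projections look Gaussian [6], and projection pursuit [11, 17] searches for those that do not. It maximizes an index of non-normality, such as kurtosis, negentropy or a Wasserstein distance [22]. The resulting optimization problems are not convex.

Non-Gaussian Component Analysis (NGCA) [3] avoids this difficulty by a structural assumption: the data consist of a low-dimensional signal and an independent Gaussian complement. Diederichs, Juditsky, Nemirovski and Spokoiny [8] showed that the signal subspace can then be estimated by semidefinite programming, even when its dimension is unknown. The assumption is motivated by the near-normality of low-dimensional projections, but it is much stronger than that property. This leaves open whether non-Gaussian projections can be found efficiently without it.

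Our main result, Theorem 1, gives a negative answer under standard worst-case hypotheses. For any prescribed law $A$, it is hard to decide whether $A$ appears, approximately, as a projection of the data, or whether all projections of almost polynomial dimension are Gaussian up to a vanishing error. The law $A$ does not depend on $d$. The data have identity covariance, bounded moments of every order and a Gaussian noise component. No limit other than running time is placed on the sample size.

Theorem 2 shows that exact normality is nevertheless unnecessary. It suffices that projections of the complement, in *every* dimension, have relative entropy at most a small constant per dimension.

Section 2 fixes the setting and reviews earlier results. Section 3 constructs the hard distributions, and Section 4 presents the semidefinite procedure. The proofs are in the appendix.

## 2 Non-Gaussian projections

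### 2.1 The setup

A random vector is *standardized* if it has mean zero and identity covariance. We observe independent copies of a standardized $X\in\mathbb R^d$. For a subspace $U$, let $\Pi_U$ be the projector on $U$ and $\gamma_U$ the standard Gaussian law on $U$. The *negentropy* of $U$ is
$$J(U)=\mathrm{KL}\big(\mathrm{law}(\Pi_UX)\,\|\,\gamma_U\big).$$
It is nondecreasing in $U$. Throughout, $\xi$ is an independent standard Gaussian vector. The NGCA model with target space $\mathcal I$ says that $X$ has the law of $X^{\mathcal I}$, where
$$X^U=\Pi_UX+(I-\Pi_U)\xi. \tag{1}$$

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|$ for the operator norm, and $\mathcal W_p$ for the Wasserstein distance. The Hermite tensor $H_j(x)$ is the symmetric tensor with $\langle H_j(x),v^{\otimes j}\rangle=\mathrm{He}_j(\langle v,x\rangle)$ for unit $v$. Here $\mathrm{He}_j$ is the monic Hermite polynomial.

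Our reductions start from *gap-3SAT* with constants $\beta,\Delta>0$. The input is a formula on $n$ variables. Each clause has at most three literals, on distinct variables, and each variable occurs in at most $\Delta$ clauses. One must decide whether the formula is satisfiable or *far from satisfiable*, meaning that every assignment violates at least $\beta n$ clauses. We use two hypotheses, both for randomized algorithms.

- **Gap-ETH** [10, 21]: for some $\beta,\Delta,c_0>0$, gap-3SAT cannot be solved in time $2^{c_0n}$.
- **ETH** [18]: 3SAT with $n_0$ clauses cannot be solved in time $2^{o(n_0)}$.

The PCP theorem of [9] reduces 3SAT in polynomial time to gap-3SAT with $n\le n_0(\log n_0)^{O(1)}$. So ETH excludes time $\exp(O(n^{1-a}))$ for gap-3SAT, for every $a>0$.

### 2.2 Earlier results

In the exact model (1), a fixed component can be recovered in polynomial time under moment conditions [12, 27]. The lower bounds for that model concern restricted algorithms [7], or components which vary with $d$ and approach the Gaussian in Wasserstein distance [5]. The spurious projections of a purely Gaussian sample are studied in [2, 16]. Entropy bounds are used for dimension reduction in [28], where the gradient of the log-density is available.

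Worst-case hardness is known for particular indices. The largest first absolute moment of a projection is NP-hard to approximate within a certain constant [4]. Under ETH, the largest fourth moment cannot be approximated within any constant [1]; see [15] for recent algorithms. The latter result rests on the hardness of finding product vectors in a subspace, due to Harrow and Montanaro [14].

Each of these results compares the values of one moment in two cases. Theorem 1 prescribes the whole law in both cases. To our knowledge, no such statement was known even for two clusters against Gaussian one-dimensional projections.

## 3 Hardness of finding a non-Gaussian projection

The coordinates of our hard distribution are polynomials in a hidden Gaussian vector $g$. A polynomial in one linear form $\langle\psi,g\rangle$ can have almost any law. On the other hand, a polynomial whose coefficient tensors correlate with no product tensor is nearly Gaussian, by the fourth moment phenomenon of Nualart and Peccati [24]. We build a space of polynomials which contains the first kind if a formula is satisfiable, and only the second kind if it is far from satisfiable.

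### 3.1 The subspace of a formula

Fix an integer $B\ge2$ and put $q=B+1$. Greedily color the variables with $2\Delta+1$ colors, so that variables sharing a clause have different colors. Cut each color class into *blocks* of $B$ variables, adding dummy variables where needed. There are between $n/B$ and $n/B+2\Delta+1$ blocks. A clause $c$ meets a set $T_c$ of at most three blocks, in one variable each.

Give each block $b$ a copy $E_b$ of $\mathbb R^q$. Encode an assignment $\sigma_b\in\{\pm1\}^B$ by the unit vector
$$\varphi(\sigma_b)=q^{-1/2}(1,\sigma_b)\in E_b .$$
For a set $S$ of blocks, put $E_S=\bigotimes_{b\in S}E_b$ and $\varphi_S(\sigma)=\bigotimes_{b\in S}\varphi(\sigma_b)$. Define
$$W_c=\mathrm{span}\{\varphi_{T_c}(\sigma)\otimes\varphi_{T_c}(\sigma):\ \sigma\text{ satisfies }c\},$$
$$W(S)=\bigcap_{c:\,T_c\subset S}W_c\otimes (E_{S\setminus T_c})^{\otimes2}\ \subset\ E_S\otimes E_S ,$$
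where tensor factors are reordered in the obvious way. When $S$ is the set of all blocks we write $E$ and $W$, and we put $D=\dim E$.

A satisfying assignment gives a unit vector $\psi\in E$ with $\psi\otimes\psi\in W$. In the opposite case, $W$ is nearly orthogonal to all product vectors.

**Proposition 1.** *Let $c_1=10^{-7}\beta/(3\Delta)$. If the formula is far from satisfiable, then for all unit $a,a'\in E$,*
$$|\Pi_W(a\otimes a')|^2\le\eta^2:=\exp(-c_1n\,q^{-17}).$$

This is a statement of the type proved in [14]. We give a direct proof because we need the exponential bound.

### 3.2 The hard distributions

Fix a degree $\ell$ and a noise level $s\in(0,1)$. Let $V_1=E$. For $j\ge2$, let $V_j$ be the space of symmetric tensors in $W\otimes E^{\otimes(j-2)}$. Put
$$V=V_1\oplus\dots\oplus V_\ell,\qquad d=\dim V\in[D,\ \ell D^\ell].$$
For $g$ standard Gaussian in $E$, define random vectors in $V\cong\mathbb R^d$ by
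$$Z=\Big(\Pi_{V_j}H_j(g)/\sqrt{j!}\Big)_{j\le\ell},\qquad X=\sqrt{1-s^2}\,Z+s\,\xi. \tag{2}$$
Both are standardized, by orthogonality of the Hermite polynomials. For all unit $v$, all $t\ge2$ and all subspaces $U$,
$$\big(\mathbf E|\langle v,X\rangle|^t\big)^{1/t}\le(t-1)^{\ell/2},\qquad J(U)\le\log(1/s)\,\dim U. \tag{3}$$
The first bound is Gaussian hypercontractivity. The second holds because the differential entropy of $\Pi_UX$ is at least that of $s\Pi_U\xi$.

Let $A$ be a standardized law on $\mathbb R^m$ with finite moments of order $p\ge2$, and let $\varepsilon>0$. Consider the hypotheses

- $\mathsf H_0(r)$: $J(U)\le1/r$ for every subspace $U$ with $\dim U\le r$;
- $\mathsf H_1$: $\mathcal W_p(\mathrm{law}(\Theta X),A)\le\varepsilon$ for some $m\times d$ matrix $\Theta$ with orthonormal rows.

A test may draw samples of $X$. We say it *succeeds* if, for all large $d$, it is correct with probability at least $2/3$ on every standardized $X$ satisfying (3) and exactly one of the hypotheses. For non-Gaussian $A$, small $\varepsilon$ and large $r$, the hypotheses are disjoint; we consider only this case.

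**Theorem 1.** *For every such $A$, $p$ and $\varepsilon$ there are $\ell$ and $s$ with the following properties.*

*(i) Assume Gap-ETH. For every $C$ there is $c>0$ such that no test running in time $d^C$ succeeds for $\mathsf H_0(d^c)$ against $\mathsf H_1$.*

*(ii) Assume ETH. No test running in time $d^{(\log d)^{1/50}}$ succeeds for $\mathsf H_0(e^{\sqrt{\log d}})$ against $\mathsf H_1$.*

For example, let $A$ be uniform on $\{\pm1\}$. Under $\mathsf H_1$, some projection splits the data into two tight, balanced clusters. No polynomial-time algorithm can be guaranteed to find even one direction whose law is at Kolmogorov distance $0.01$ from normal. Such a direction could be checked on fresh samples, and none exists under $\mathsf H_0$. The obstacle is purely computational: by the Vapnik–Chervonenkis inequality for halfspaces, $O(d)$ samples separate the two hypotheses.

By the inequalities of Pinsker and Talagrand, $\mathsf H_0$ also bounds total variation and $\mathcal W_2$. Hence, under Gap-ETH, the maximum over directions of negentropy, or of the Kolmogorov, total variation or $\mathcal W_2$ distance from normality, cannot be approximated within a factor $d^{o(1)}$ in polynomial time.

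The distribution (2) depends on $A$ only through $\ell$ and $s$. So one satisfiable instance displays any given finite family of laws simultaneously.

## 4 Recovery by semidefinite relaxation

The hypothesis $\mathsf H_0$ is a strong restriction on small subspaces and imposes no constraint on large ones. We now show that a mild restriction on all subspaces is enough for an efficient procedure.

Fix $k\ge3$. In this section $X$ is any standardized vector with $J(\mathbb R^d)<\infty$ and
$$\mathbf E\langle v,X\rangle^{4k}\le K^{4k}\quad\text{for all unit }v. \tag{4}$$
Put $\kappa_j=\mathbf EH_j(X)$ and $\kappa_j(v)=\langle\kappa_j,v^{\otimes j}\rangle$. For unit $v$, the numbers $\kappa_3(v)$ and $\kappa_4(v)$ are the skewness and excess kurtosis of $\langle v,X\rangle$. The corresponding quantities for the fitted model $X^U$ are $\kappa_j(\Pi_Uv)$.

### 4.1 The saddle-point problem

A subspace $U$ describes the data well if $X$ and $X^U$ can be coupled with a displacement that is small in every direction. This is the subspace robust transport problem of Paty and Cuturi [25]. We relax couplings to their moments, in the manner of Lasserre [19].

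Let $M_j^U=\mathbf E(X^U)^{\otimes j}$. Let $\widehat M_j^U$ be the same tensor with the law of $X$ replaced by the empirical law of $N$ observations. Fix $\tau\in(0,1)$.

Consider polynomials of degree at most $2k$ on the space $\{(x,y)\in\mathbb R^{2d}:\Pi_Ux=\Pi_Uy\}$. Let $\mathcal C(U)$ be the set of linear functionals $L$ on these polynomials such that $L(1)=1$, $L(f^2)\ge0$ whenever $\deg f\le k$, and
$$|L(x^{\otimes j})-\widehat M_j^{\mathbb R^d}|\le\tau,\qquad |L(y^{\otimes j})-\widehat M_j^U|\le\tau\qquad(j\le2k).$$
The matrix $R(L)=L\big((x-y)(x-y)^T\big)$ acts on $U^\perp$. Our relaxation is the matrix game
$$\mathrm{val}(U)=\min_{L\in\mathcal C(U)}\ \max_{\Omega\succeq0,\ \mathrm{tr}\,\Omega=1}\mathrm{tr}[\Omega R(L)], \tag{5}$$
where $\Omega$ also acts on $U^\perp$. It is a semidefinite program of size $d^{O(k)}$.

### 4.2 Unknown effective dimension

The procedure below needs no bound on the dimension of the target space.

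**Algorithm.** Start with $U=\{0\}$. While $U\ne\mathbb R^d$, repeat the following steps.

1. Compute a pair $(L,\Omega)$ for (5) with duality gap at most $4\tau$.
2. If $\|R(L)\|\le8\tau$, stop.
3. Otherwise let $\omega_1\ge\dots\ge\omega_{d'}$ be the eigenvalues of $\Omega$, with eigenvectors $e_1,\dots,e_{d'}$. Here $d'=\dim U^\perp$, and we set $\omega_{d'+1}=0$. Draw $i$ with probability $(\omega_i-\omega_{i+1})/\omega_1$, and replace $U$ by $U+\mathrm{span}(e_1,\dots,e_i)$.

Return the final subspace $\widehat U$ and its projector $\widehat\Pi$.

The following condition replaces the model (1).

**Assumption 1.** There is an $m$-dimensional subspace $\mathcal I$, with projector $\Pi^*$, such that

(a) $J(U)\le J(\mathcal I)+\tau(\dim U-m)$ for all $U\supset\mathcal I$;

(b) $\max_{3\le j\le k}|\kappa_j(u)|\ge\lambda$ for all unit $u\in\mathcal I$.

Part (b) is an identifiability condition. The exact model satisfies (a) with $\tau=0$. For $\tau>0$, part (a) allows relative entropy of order $d$ between $X$ and the model.

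**Theorem 2.** *There is $C=C(k,K)$ with the following property. If $N\ge Cd^{2k}/(\tau^2\alpha)$, then with probability at least $1-\alpha$ over the sample, the algorithm runs in time polynomial in $N$, and the following hold. Expectations refer to the draws in step 3.*

*(i) For all unit $v$ and all $j\le k$,*
$$|\kappa_j(v)-\kappa_j(\widehat\Pi v)|\le C\sqrt\tau .$$
*Moreover, $\mathbf E\,J(\widehat U)\ge2\tau\,\mathbf E\dim\widehat U$.*

*(ii) If Assumption 1 holds, then*
$$\|(I-\widehat\Pi)\Pi^*\|\le C\sqrt\tau/\lambda,\qquad \mathbf E\dim\widehat U\le J(\mathcal I)/\tau .$$

Part (i) requires no model. The output reproduces the first $k$ moments of every one-dimensional projection, and on average each of its dimensions carries negentropy at least $2\tau$. In part (ii), the error depends on neither $d$ nor $m$. If $X$ has a noise component as in (2), then $J(\mathcal I)\le m\log(1/s)$, so the expected output dimension is $O(m/\tau)$.

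The two theorems can now be compared. Let $A$ be a law on $\mathbb R$ with finite moments, one of which, of order at most $k$, is not Gaussian. Take $p=k$ and $\varepsilon$ small in Theorem 1, and add to $\mathsf H_0$ the requirement
$$J(U)\le\tau\dim U\quad\text{for all }U. \tag{6}$$
For $\tau\ge\log(1/s)$ this holds automatically by (3), so the problem remains hard. For a sufficiently small constant $\tau$, Theorem 2(i) gives $\widehat U=\{0\}$ under (6) and $\widehat U\neq\{0\}$ under $\mathsf H_1$. The problem is then solvable in polynomial time.

## 5 Conclusions

Without a structural assumption, even a projection consisting of two tight clusters is hard to detect. Near-normality of all low-dimensional projections under the null hypothesis does not help. A small bound on negentropy per dimension, imposed in all dimensions, does help, and it permits recovery by convex programming.

These results do not settle the optimal sample size of efficient procedures in the exact model (1). Our satisfiable instances do not have an independent Gaussian complement, and their non-Gaussian projection is not unique. We have not optimized the sample size in Theorem 2. We also do not know whether Theorem 1, for fixed $r$, can be strengthened to NP-hardness.

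## A Appendix

### A.1 Proof of Proposition 1

In this subsection all spaces are complexified, which only strengthens the claim. A *state* is a positive semidefinite operator of trace one. Its *marginal* on some tensor factors is the partial trace over the others. We use the identity $\|P+ww^*\|=1+|Pw|$, valid for a projector $P$ and a unit vector $w$.

Let $P_c$ be the projector on $W_c$, and put
$$\delta_0=10^{-6}q^{-7},\qquad\delta_1=10^{-7}q^{-16}.$$

Say that a state $\rho_b$ on $E_b$ *selects* $\sigma_b$ if $\langle\varphi(\sigma_b),\rho_b\varphi(\sigma_b)\rangle>1-1/q$. A state selects at most one assignment. Indeed, the encodings $\varphi,\varphi'$ of distinct assignments satisfy $|\langle\varphi,\varphi'\rangle|\le1-2/q$, so $\|\varphi\varphi^*+\varphi'\varphi'^*\|\le2-2/q$.

**Lemma 1.** *Let $T=T_c$, and let $\rho,\rho'$ be states on $E_T$ with $\mathrm{tr}[P_c(\rho\otimes\rho')]\ge1-\delta_0$. Then the marginals of $\rho$ on the blocks of $T$ select assignments which together satisfy $c$.*

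*Proof.* Elements of $W_c$ are invariant under exchanging the two copies of $E_T$. Hence $(1+\mathrm{tr}[\rho\rho'])/2\ge1-\delta_0$. A top unit eigenvector $u$ of $\rho$ therefore satisfies
$$\langle u,\rho u\rangle\ge1-2\delta_0,\qquad\langle u,\rho'u\rangle\ge1-4\delta_0 .$$
For $w=u\otimes u$ we get
$$1+|P_cw|\ \ge\ \mathrm{tr}[(P_c+ww^*)(\rho\otimes\rho')]\ \ge\ 2-7\delta_0 .$$
So $F=P_cw\in W_c$ satisfies $|F-w|\le\sqrt{14\delta_0}\le\theta:=4\sqrt{\delta_0}$.

Let $Q=\dim E_T\le q^3$, so that $Q\theta\le0.004\,q^{-1/2}$. Index the coordinates of $E_T$ by $i\in\{0,\dots,B\}^T$. Then $\varphi_T(\sigma)_i=Q^{-1/2}\chi_i(\sigma)$, where $\chi_i(\sigma)=\prod_{b\in T}\sigma_{b,i_b}$ and $\sigma_{b,0}=1$.

Represent a true literal by $+1$. The product of the factors $(1-\text{literal})$ over the clause vanishes exactly on satisfying assignments. Since the variables lie in different blocks, this product equals $\sum_i\alpha_i\chi_i$ for integers $\alpha_i$ with $\sum|\alpha_i|\le8$. The generators of $W_c$, and hence $F$, satisfy
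$$F_{ii}=F_{00},\qquad F_{ij}=F_{0,i+j}\ \text{ if $i,j$ have disjoint supports},\qquad\sum_i\alpha_iF_{0i}=0. \tag{7}$$

We may choose the phase of $u$ so that $u_0\ge0$. The first relation gives $|u_i^2-u_0^2|\le2\theta$. Since $\sum|u_i|^2=1$, it follows that $|u_0^2-1/Q|\le2\theta$, and so $|Qu_i^2-1|\le4Q\theta$. Thus there are signs $\nu_i$, with $\nu_0=1$, such that
$$|\sqrt Q\,u_i-\nu_i|\le4Q\theta,\qquad |QF_{ij}-\nu_i\nu_j|\le10Q\theta\le0.04 .$$
The second relation in (7) now forces $\nu_{i+j}=\nu_i\nu_j$ for disjoint supports. Hence $\nu_i=\chi_i(\sigma)$ for some assignment $\sigma$. By the third relation, the integer $\sum\alpha_i\nu_i$ has modulus at most $0.32$. It is therefore zero, and $\sigma$ satisfies $c$.

Finally $|u-\varphi_T(\sigma)|\le4Q\theta$, which gives
$$\langle\varphi_T(\sigma),\rho\,\varphi_T(\sigma)\rangle\ge(1-2\delta_0)(1-16Q^2\theta^2)>1-1/q .$$
The same bound follows for each marginal. $\square$

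We return to the proposition. Let $P_S$ be the projector on $W(S)$, and put
$$h(S)=\max\{|P_S(a\otimes a')|^2:\ a,a'\in E_S,\ |a|=|a'|=1\}\le1 .$$
Let $h_0$ be its value on the set of all blocks. We may assume $h_0>0$.

Start with all blocks. While some clause has $T_c\subset S$ and $h(S)<(1-\delta_1)h(S\setminus T_c)$, delete $T_c$ from $S$. If the process stops after $t$ deletions, then
$$h_0\le(1-\delta_1)^t. \tag{8}$$
Let $S$ be the final set, and let $a,a'$ attain $h(S)$. We show that one assignment satisfies every clause with $T_c\subset S$.

Fix such a clause. Write $T=T_c$, $P'=P_{S\setminus T}$ and $h'=h(S\setminus T)$. Since $\{0\}\neq W(S)\subset W_c\otimes W(S\setminus T)$, we have $h'>0$. Let $\rho,\rho'$ be the marginals of $aa^*$ and $a'a'^*$ on $E_T$. Put $z=(I\otimes P')(a\otimes a')$, and let $Y$ be the marginal of $zz^*/h'$ on $E_T\otimes E_T$. By the stopping rule,
$$\mathrm{tr}\,Y\ge\mathrm{tr}[P_cY]\ge h(S)/h'\ge1-\delta_1. \tag{9}$$

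For $x\in E_T$, let $a_x=(x^*\otimes I)a$, and define $a'_y$ likewise. By the definition of $h'$,
$$\langle x\otimes y,Y(x\otimes y)\rangle=\frac{|P'(a_x\otimes a'_y)|^2}{h'}\le|a_x|^2|a'_y|^2=\langle x,\rho x\rangle\langle y,\rho'y\rangle .$$
Thus $\Lambda=\rho\otimes\rho'-Y$ is nonnegative on product vectors, and $\mathrm{tr}\,\Lambda\le\delta_1$ by (9).

Such an operator must be small; this is a crude form of the result of [13]. Every unit product vector belongs to an orthonormal product basis, so the quadratic form of $\Lambda$ lies in $[0,\delta_1]$ on these vectors. Complex polarization in each factor costs at most a factor $2$. Hence every entry of $\Lambda$ has modulus at most $4\delta_1$.

The Frobenius norms of $\Lambda$ and $P_c$ are therefore at most $4Q^2\delta_1$ and $Q$. With (9), this gives
$$\mathrm{tr}[P_c(\rho\otimes\rho')]\ge1-\delta_1-4Q^3\delta_1\ge1-\delta_0 .$$
By Lemma 1, the block marginals of $aa^*$ select assignments satisfying $c$. These marginals do not depend on $c$, and each selects at most one assignment. So the choices for different clauses agree.

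Extend these choices arbitrarily to all variables. Only clauses meeting a deleted block can be violated, and there are at most $3tB\Delta$ of them. Hence $t\ge\beta n/(3B\Delta)$, and (8) proves the proposition. $\square$

### A.2 Proof of Theorem 1

**Lemma 2.** *For all sufficiently large $\ell$ and small $s$, depending only on $A,p,\varepsilon$, the vector (2) satisfies $\mathsf H_1$ whenever the formula is satisfiable.*

*Proof.* The law $A$ is the image of the one-dimensional Gaussian law $\gamma$ under a measurable map $f:\mathbb R\to\mathbb R^m$, and $f\in L^p(\gamma)$. Polynomials are dense in $L^p(\gamma)$. The means and covariances of polynomial approximants tend to $0$ and $I_m$, so the approximants still converge after standardization. We obtain
$$\tilde f=\sum_{j=1}^\ell b_j\,\mathrm{He}_j/\sqrt{j!},\qquad\sum_jb_jb_j^T=I_m,\qquad\|\tilde f-f\|_{L^p}\le\varepsilon/2 .$$

Let $\psi$ encode a satisfying assignment. Then $\psi^{\otimes j}\in V_j$ for all $j$. For $w=(w_j)\in V$, define $\Theta w=\sum_jb_j\langle\psi^{\otimes j},w_j\rangle$. Then $\Theta\Theta^T=I_m$ and $\Theta Z=\tilde f(\langle\psi,g\rangle)$. For small $s$, the vector $\Theta X$ is within $\varepsilon/2$ of $\Theta Z$ in $L^p$. $\square$

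**Lemma 3.** *If the formula is far from satisfiable, then $J(U)\le C_\ell\,r^2\eta^2/s^2$ for every $r$-dimensional $U\subset V$.*

*Proof.* We follow the Stein kernel method of [20, 23].

*Flattenings.* Let $f\in V_j$ and $1\le i<j$. View $f$ as a $D^i\times D^{j-i}$ matrix $f_{(i)}$. By symmetry, $f$ is fixed by the operator $P$ which applies $\Pi_W$ to factors $i$ and $i+1$.

Take unit vectors $x\in E^{\otimes i}$ and $y\in E^{\otimes(j-i)}$. Fixing the coordinates of all other factors splits them into slices $x_\mu,y_\nu\in E$. Proposition 1 gives
$$|P(x\otimes y)|^2=\sum_{\mu,\nu}|\Pi_W(x_\mu\otimes y_\nu)|^2\le\eta^2 .$$
Since $\langle f,x\otimes y\rangle=\langle f,P(x\otimes y)\rangle$, we conclude that
$$\|f_{(i)}\|\le\eta|f|. \tag{10}$$

*The Stein kernel.* Write $I_j(f)=\langle f,H_j(g)\rangle/\sqrt{j!}$. Choose an orthonormal basis $f^1,\dots,f^r$ of $U$, and put
$$F_a=\langle f^a,Z\rangle=\sum_jI_j(f_j^a),\qquad \tilde F_a=\sum_j\frac1jI_j(f^a_j),\qquad\Gamma_{ab}=\langle\nabla_g\tilde F_a,\nabla_gF_b\rangle .$$
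The Ornstein–Uhlenbeck generator maps $\tilde F_a$ to $-F_a$. Integration by parts gives, for smooth $\phi$ with bounded derivatives,
$$\mathbf E[F\phi(F)]=\mathbf E[\Gamma\nabla\phi(F)]. \tag{11}$$
In particular, $\mathbf E\Gamma=I_r$.

The product formula for Hermite expansions [23] states that
$$\langle\nabla I_i(f),\nabla I_j(f')\rangle=\sum_{l=1}^{\min(i,j)}c_{ijl}\,I_{i+j-2l}\big(\mathrm{Sym}(f\otimes_lf')\big).$$
Here $\otimes_l$ contracts $l$ pairs of indices, and the constants depend only on $i,j,l$. The term with $i=j=l$ is deterministic. In every other term $l<i$ or $l<j$, so (10) gives $|f\otimes_lf'|\le\eta|f||f'|$. Consequently
$$\mathbf E|\Gamma-I_r|^2\le C_\ell\,r^2\eta^2. \tag{12}$$

*Entropy.* In the chosen basis, $\Pi_UX$ is $Y=\sqrt{1-s^2}\,F+s\xi$ with $\xi\in\mathbb R^r$. Using (11), and integrating by parts in $\xi$, we get
$$\mathbf E[Y\phi(Y)-\nabla\phi(Y)]=(1-s^2)\,\mathbf E[(\Gamma-I_r)\nabla\phi(Y)]=\frac{1-s^2}{s}\,\mathbf E[(\Gamma-I_r)\xi\,\phi(Y)].$$
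Let $\varrho$ be the density of $Y$ with respect to $\gamma_U$. The left side equals $\mathbf E[\phi(Y)\nabla\log\varrho(Y)]$. Hence
$$\nabla\log\varrho(Y)=\frac{1-s^2}{s}\,\mathbf E[(\Gamma-I_r)\xi\mid Y].$$
The Gaussian logarithmic Sobolev inequality and Jensen's inequality give
$$J(U)\le\tfrac12\mathbf E|\nabla\log\varrho(Y)|^2\le\frac{\mathbf E|\Gamma-I_r|^2}{2s^2}.$$
Now apply (12). $\square$

We now complete the reduction. Fix $\ell$ and $s$ from Lemma 2. The spaces $V_j$ are defined by rational linear equations, so bases can be computed in time polynomial in $n$, $2^B$ and $D^\ell$. A sample of (2), in an orthonormal basis of $V$, costs time polynomial in $D^\ell$ and the precision. Because of the term $s\xi$, sufficiently fine rounding changes the law of the digits read by a test negligibly in total variation.

By Lemma 3, a formula that is far from satisfiable gives $\mathsf H_0(r)$ provided that
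$$3\log r\le c_1n\,q^{-17}-\log(C_\ell/s^2). \tag{13}$$
Under (13), a successful test therefore solves gap-3SAT.

For (i), take $B$ constant. A test running in time $d^C$, with $C\ge1$, gives total time
$$\exp\big(O(\ell C\,n\log q/B)+o(n)\big).$$
This is below $2^{c_0n}$ once $B$ is large. For this $B$ we have $\log d=\Theta(n)$. So (13) holds for large $n$ with $r=d^c$ and some $c>0$, contradicting Gap-ETH.

For (ii), take $B=\lfloor n^{1/40}\rfloor$. Then $\log d=\Theta(n^{39/40}\log n)$, while the right side of (13) is of order $n^{23/40}$. So (13) holds for $\log r=\sqrt{\log d}$. The total time is
$$\exp\big(O((\log d)^{51/50})\big)=\exp\big(O(n^{0.995})\big),$$
contradicting ETH. $\square$

### A.3 Proof of Theorem 2

Constants $C$ depend only on $k$ and $K$. Write $M_i=M_i^{\mathbb R^d}$, and define $\widehat M_i$ likewise. By (4),
$$\mathbf E|\widehat M_i-M_i|^2\le\mathbf E|X|^{2i}/N\le Cd^i/N\qquad(i\le2k).$$
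Expanding (1) shows that, for all $U$ simultaneously,
$$|\widehat M_j^U-M_j^U|\le C\sum_{i\le j}d^{(j-i)/2}|\widehat M_i-M_i| .$$
By Markov's inequality, with probability at least $1-\alpha$,
$$|\widehat M_j^U-M^U_j|\le\tau/2\quad\text{for all $U$ and all }j\le2k. \tag{14}$$
We work on this event.

Every coupling of $X$ and $X^U$ whose components agree on $U$ then defines an element of $\mathcal C(U)$. This set is convex and compact, because its moment matrices are positive semidefinite with bounded pure moments of order $2k$. Mixing such a coupling with a nondegenerate Gaussian law, with weight $\tau d^{-O(k)}$, gives a strictly feasible point. Hence (5) can be solved to accuracy $4\tau$ in polynomial time. The algorithm has at most $d$ rounds.

**Lemma 4.** *If some $L\in\mathcal C(U)$ has $\|R(L)\|\le8\tau$, then $|\kappa_j(v)-\kappa_j(\Pi_Uv)|\le C\sqrt\tau$ for all unit $v$ and $j\le k$.*

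*Proof.* Put $a=\langle v,x\rangle$ and $b=\langle v,y\rangle$. By (14), the $L$-moments of $a$ and $b$ up to order $2k$ are within $2\tau$ of the moments of $\langle v,X\rangle$ and $\langle v,X^U\rangle$. In particular they are bounded by $C$.

For $l<k$, the numbers $u_i=L(a^{2i}b^{2(l-i)})$ are nonnegative. By the Cauchy–Schwarz inequality for $L$, they satisfy $u_i^2\le u_{i-1}u_{i+1}$. So the sequence is convex, and $u_i\le\max(u_0,u_l)\le C$. Applying Cauchy–Schwarz again,
$$|L(a^j-b^j)|\le\sum_{i=0}^{j-1}\big|L\big((a-b)a^ib^{j-1-i}\big)\big|\le C\sqrt{L((a-b)^2)}\le C\sqrt\tau .$$
Thus the first $k$ moments of $\langle v,X\rangle$ and $\langle v,X^U\rangle$ differ by at most $C\sqrt\tau$. The same follows for the expectations of $\mathrm{He}_j$. $\square$

**Lemma 5.** *Let $\Omega\succeq0$ act on $U^\perp$, with eigenvalues $\omega_i$ and eigenvectors $e_i$ as in step 3. Put $U_i=U+\mathrm{span}(e_1,\dots,e_i)$. Then*
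$$\min_{L\in\mathcal C(U)}\mathrm{tr}[\Omega R(L)]\le2\sum_i(\omega_i-\omega_{i+1})\big(J(U_i)-J(U)\big).$$

*Proof.* This is Talagrand's tensorization argument [26] with weights; compare [29]. Let $x_i=\langle e_i,X\rangle$. Given $\Pi_{U_{i-1}}X$, map $x_i$ monotonically to a standard normal variable $y_i$. The conditional laws have densities because $J(\mathbb R^d)<\infty$.

Each $y_i$ is independent of $\Pi_{U_{i-1}}X$, and hence of $(\Pi_UX,y_1,\dots,y_{i-1})$. So $\Pi_UX+\sum_iy_ie_i$ has the law of $X^U$.

Talagrand's inequality on the line states that $\mathcal W_2^2(\mu,\gamma)\le2\,\mathrm{KL}(\mu\|\gamma)$. With the chain rule for relative entropy, it gives
$$\mathbf E(x_i-y_i)^2\le2\big(J(U_i)-J(U_{i-1})\big).$$
Multiply by $\omega_i$ and sum by parts. $\square$

We now prove (i). The first assertion follows from Lemma 4 if the algorithm stops in step 2, and it is trivial if $\widehat U=\mathbb R^d$.

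In a round that reaches step 3, the bound on the duality gap gives $\min_L\mathrm{tr}[\Omega R(L)]\ge4\tau$. Since $\sum_ii(\omega_i-\omega_{i+1})=\mathrm{tr}\,\Omega=1$, Lemma 5 yields
$$\sum_i(\omega_i-\omega_{i+1})\big(J(U_i)-J(U)-2\tau i\big)\ge0 .$$
Thus $J(U)-2\tau\dim U$ is a submartingale along the run. It starts at zero and has at most $d$ steps. This proves the second assertion.

For (ii), Assumption 1(a) gives, for every $U$,
$$J(U)\le J(U+\mathcal I)\le J(\mathcal I)+\tau\dim U .$$
Together with (i), this yields $\tau\,\mathbf E\dim\widehat U\le J(\mathcal I)$.

Next apply Lemma 5 with $U=\mathcal I$. By Assumption 1(a), its right side is at most $2\tau$ for every $\Omega$ of trace one. The minimax theorem gives $\mathrm{val}(\mathcal I)\le2\tau$. So the conclusion of Lemma 4 holds for both $\mathcal I$ and $\widehat U$. The symmetric tensor
$$S_j=\big((\Pi^*)^{\otimes j}-\widehat\Pi^{\otimes j}\big)\kappa_j$$
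therefore satisfies $|\langle S_j,v^{\otimes j}\rangle|\le C\sqrt\tau$ for all unit $v$. By polarization, a bound of the same form holds on all products of unit vectors.

Let $w\perp\widehat U$ be a unit vector with $\Pi^*w\ne0$, and put $u=\Pi^*w/|\Pi^*w|$. By Assumption 1(b), there is $j$ with $|\kappa_j(u)|\ge\lambda$. Since $\widehat\Pi w=0$,
$$\lambda\,|\Pi^*w|\le|\Pi^*w|\,|\kappa_j(u)|=\big|\langle S_j,w\otimes u^{\otimes(j-1)}\rangle\big|\le C\sqrt\tau .$$
Hence $\|(I-\widehat\Pi)\Pi^*\|=\|\Pi^*(I-\widehat\Pi)\|\le C\sqrt\tau/\lambda$. $\square$
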